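# Infinitely many scenarios for quantum multifractality breakdown

Claude

*Autonomous unpublished manuscript*

**Abstract.** It has been conjectured that a perturbation destroys quantum multifractality in one of two ways: beyond a characteristic length, or uniformly at all scales. We test this analytically on an infinite-dimensional family of perturbations of the random intermediate map. A correlation function of the eigenvectors is given exactly, at every distance, by a Toeplitz determinant. From it we derive the scale dependence of the box-counting information dimension. The two known scenarios are special cases, for which we obtain closed formulas. However, the dimension can also rise from its unperturbed value towards the ergodic one along any prescribed nondecreasing profile, so the conjecture is false. We further show that a random change of basis follows neither scenario.

---

Fluctuations whose moments scale with infinitely many independent exponents are called multifractal. Long familiar in turbulence [1], they also govern quantum eigenstates at Anderson and quantum Hall transitions [2], in critical random matrices [3], and in kicked systems with singular potentials [4,5]. Experiments have detected their signatures [6]. Since no setup realizes an ideal critical model, one needs to know what an imperfection can do to the scaling.

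Dubertrand *et al.* [7] conjectured that there are only two possibilities. In scenario I, multifractality is intact below a characteristic length and lost above it. In scenario II, a single modified power law holds at all scales. A larger study [8] supported this conjecture and added a variant in which modified exponents hold below a characteristic length. In every case the local dimension has one nontrivial plateau. The evidence is numerical and perturbative, as is that for related results on the dimensions themselves [5,9], including a recent field theory of singular kicked rotors [10].

In this Letter we treat without perturbation theory a large family of deformations of the dynamical system used in [7]. We obtain both scenarios from one formula, determine which other behaviors the family allows, and find infinitely many.

We divide the $N$ basis states into boxes $B$ of $\ell$ consecutive states, with weights $\mu_B=\sum_{k\in B}|\psi_k|^2$. The dimensions $D_q$ are defined by $P_q=\sum_B\mu_B^q\sim(\ell/N)^{D_q(q-1)}$. At $q=1$ one uses the entropy $S(\ell)=-\langle\sum_B\mu_B\ln\mu_B\rangle$, averaged over eigenvectors and disorder. The local dimension is $\tilde D_1(\ell)=-dS/d\ln\ell$. We work with the integrated quantity

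$$I(\ell)=\ln\ell+S(\ell)-S(1),\tag{1}$$

whose slope against $\ln\ell$ is $1-\tilde D_1$. We also use the correlation function

$$C_N(r)=\Big\langle\sum_k|\psi_k|^2\ln\frac{|\psi_k|^2}{|\psi_{k+r}|^2}\Big\rangle ,\tag{2}$$

which is the relative entropy between an intensity profile and its translate.

The model is the random intermediate map [11,12]. In the momentum basis it reads

$$U_{kl}=\frac{e^{i\phi_k}}{N}\sum_{j=0}^{N-1}e^{2\pi i(k-l)j/N}\,e^{-2\pi iNV(j/N)},\tag{3}$$

where $V(x)=-\gamma x$ on $[0,1)$. The phases $\phi_k$ are independent and uniform, and $\mathbb E$ denotes their average. We take $\gamma=1/b$ with an integer $b\ge3$, and $N=bp+1$.

Let $\sigma$ be any probability measure on $(0,1]$. Put $W(x)=\sigma((0,x])$, extended by $W(x+1)=W(x)+1$. The perturbed potential is

$$V(x)=-\frac xb+\frac{W(x)}{bN}.\tag{4}$$

The kick factor then equals $e^{2\pi ipx}f(x)$, where

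$$f(x)=\exp\Big[\frac{2\pi i}{b}\big(x-W(x)\big)\Big]$$

has period one. The unperturbed map is $\sigma=\delta_1$, for which the phase of $f$ drops by $2\pi/b$ at a single point. The perturbation redistributes this drop according to $\sigma$.

We have three results. The first is exact. For every $\sigma$ and every $r\ge1$,

$$C(r)\equiv\lim_{N\to\infty}C_N(r)=-2b\ln\big|\det T_r(f)\big|,\tag{5}$$

where $T_r(f)$ is the $r\times r$ Toeplitz matrix with entries $\int_0^1e^{2\pi i(k-l)x}f(x)\,dx$. Equation (15) below gives the exact value at finite $N$.

The second evaluates this determinant. With $\hat\sigma_n=\int e^{2\pi inx}d\sigma$,

$$C(r)=2A(r)+O(1),\qquad A(r)=\frac1b\sum_{n=1}^{r}\frac{|\hat\sigma_n|^2}{n}.\tag{6}$$

Here and below, constants depend only on $b$.

The third concerns box counting. Suppose that $\sigma$ contains a uniform component, $\sigma\ge a\,dx$ with $a>0$. Then for all $\ell\ge3$,

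$$\limsup_{N\to\infty}\big|I(\ell)-A(\ell)\big|\le c\,\ln\frac{\ln\ell}{a}.\tag{7}$$

Since $a$ enters logarithmically, it can be sent to zero with the perturbation.

These formulas have a geometric meaning. If $\|x\|$ is the distance to the nearest integer, then $\sum_{n\le\ell}\cos(2\pi nx)/n=\ln\min(\ell,1/\|x\|)+O(1)$. Hence $bA(\ell)=\int_1^\ell\Gamma(s)\,ds/s+O(1)$, where $\Gamma(\ell)$ is the probability that two independent points drawn from $\sigma$ are closer than $1/\ell$. Equation (7) therefore says

$$\tilde D_1(\ell)\simeq1-\frac{\Gamma(\ell)}{b}.\tag{8}$$

The sign $\simeq$ means equality after integration over $\ln\ell$, up to the error in (7).

We first recover scenario II. The choice $\sigma=(1-\epsilon)\delta_1+\epsilon\,dx$ is the change of slope $\gamma=1/b-\epsilon/(bN)$ studied in [7]. All $\hat\sigma_n$ with $n\neq0$ equal $1-\epsilon$, so

$$\tilde D_1(\ell)\simeq1-\frac{(1-\epsilon)^2}{b},\qquad 0<\epsilon\le1.\tag{9}$$

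This is the $q=1$ parabola that [7] derived to leading order near $\epsilon=1$. It is in fact exact on the whole interval.

Scenario I appears when the phase drop is rounded. (The smoothing used in [7] rounds the entire classical jump of $V$ and lies outside our family.) Put $\beta=(1-\epsilon)/b$, and replace $\delta_1$ above by the periodized probability density proportional to $1/[\cosh(4\pi^2\xi x)+\cos\pi\beta]$. As shown in Appendix A, the determinant is then a product:

$$C(r)=-2b\sum_{n\ge1}\min(n,r)\,\ln\left[1-\frac{\sinh^2(\beta/2\xi)}{\sinh^2(n/2\xi)}\right].\tag{10}$$

For $r,\xi\to\infty$ at fixed $u=r/\xi$, this gives

$$\frac r2\,\big[C(r+1)-C(r)\big]\to\frac{(1-\epsilon)^2}{b}\,\frac{u}{e^u-1}.\tag{11}$$

At $\epsilon=0$ this is an exact crossover function for scenario I, with $\xi$ inversely proportional to the smoothing width. The limit $u\to0$ is scenario II, and the general case is the variant of [8].

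Other measures $\sigma$ contradict the conjecture. Displace half of the drop by a small distance $\epsilon$:

$$\sigma=\tfrac{1-a}{2}(\delta_1+\delta_{1-\epsilon})+a\,dx,\qquad a=1/\ln(1/\epsilon).$$

By (8), up to corrections of order $a$, the local dimension is $1-1/b$ for $\ell\ll1/\epsilon$ and $1-1/(2b)$ for $\ell\gg1/\epsilon$. A characteristic length appears, but it separates two different multifractal regimes.

More generally, let $\sigma$ be a mixture of uniform distributions on intervals $(1-w,1]$ with a random width $w\in[0,1]$, where $w=0$ means $\delta_1$. Set $\nu(\ell)=\mathrm{Prob}(w<1/\ell)$. For two points drawn with widths $w\ge w'$, the mean of $\ln\min(\ell,1/\|x-x'\|)$ is $\ln\min(\ell,1/w)+O(1)$. Therefore

$$\tilde D_1(\ell)\simeq1-\frac{\nu(\ell)^2}{b}.\tag{12}$$

Here $\nu$ is an arbitrary nonincreasing function with values in $[0,1-a]$. Thus **every nondecreasing profile $\tilde D_1(\ell)$ with values in $(1-1/b,1]$ occurs.** Conversely, $\Gamma$ is always nonincreasing, so to the accuracy of (7) only nondecreasing profiles occur in this family.

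For example, $\nu=(1-\epsilon)(1+\epsilon\ln\ell)^{-1/4}$ defines a perturbation that vanishes with $\epsilon$. It gives

$$1-\tilde D_1\simeq\frac{(1-\epsilon)^2}{b\sqrt{1+\epsilon\ln\ell}}.$$

The breakdown is governed by $\epsilon\ln\ell$ and not by a ratio $\ell/\xi$. The dimension tends to one, yet $I(\ell)$ diverges like $\sqrt{\ln\ell}$. Logarithmic scaling of a different kind has been found in specially designed random matrix ensembles [13].

We now derive (5); the estimates (6) and (7) are proved in the appendices. The derivation combines a winding argument of the type used for quantum walks [14], spectral averaging [15], and the evaluation of a logarithmic mean by a dominant coefficient [16].

Relabel the basis by $m=bk \bmod N$, and substitute $j\to bj$ in (3). Since $bp\equiv-1 \pmod N$, we get $U=ZK$. Here $Z=\mathrm{diag}(z_m)$ holds the random phases, and

$$K_{mm'}=\frac1N\sum_je^{2\pi i(m-m')j/N}g(j/N),\qquad g(y)=e^{-2\pi iy}f(by)=e^{-2\pi iW(by)/b}.\tag{13}$$

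A momentum distance $r$ becomes $n=br$. The phase of $g$ is nonincreasing and falls by exactly $2\pi$ over one period.

Assume for the moment that $\sigma$ has a smooth positive density. Then *the spectrum is simple for every $Z$*. To see this, define $U(\kappa)$ by replacing $g(j/N)$ with $g((j+\kappa)/N)$. By first-order perturbation theory, all eigenphases decrease strictly with $\kappa$. Their sum decreases by $2\pi$ between $\kappa=0$ and $\kappa=1$. Also, $U(1)$ is conjugate to $U(0)$ by a diagonal matrix. The eigenvalue paths therefore join into clockwise loops of total winding number one. Each point of the unit circle is thus an eigenvalue for exactly one $\kappa\in[0,1)$, with multiplicity one.

It follows that *no eigenvector has a vanishing component*. If $\psi_m=0$, then $(K\psi)_m=0$, so $\psi$ and its eigenvalue persist as $z_m$ goes round the circle. Meanwhile the determinant of $U$ on the orthogonal complement of $\psi$ winds once. Another eigenvalue must then cross that of $\psi$, which contradicts simplicity.

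Let $\Delta_m$ be the cofactors of row $0$ of $1-ZK$. They are polynomials of degree at most one in each of $z_1,\dots,z_{N-1}$. They satisfy $\Delta_m=z_m(K\Delta)_m$ for $m\ne0$. When all $|z_m|=1$, unitarity of $K$ gives $|\Delta_0|=|(K\Delta)_0|$. Hence $\det(1-U)=\Delta_0-z_0(K\Delta)_0$ vanishes for some phase $z_0$. The eigenvalue $1$ is simple, so the adjugate of $1-U$ is a nonzero multiple of $\psi\psi^\dagger$. Thus $\Delta_m$ is a nonzero multiple of $\psi_m\bar\psi_0$, and *no $\Delta_m$ vanishes on the torus of phases*.

Next we express $C_N$ through these cofactors, for any $\sigma$. Degeneracies have probability zero, because a change of one suitable phase splits them. By translation invariance,

$$C_N(r)=\mathbb E\sum_\alpha|\psi_0^\alpha|^2\ln|\psi^\alpha_0/\psi^\alpha_n|^2 ,$$

where $\alpha$ labels eigenvectors. The eigenphases obey $\partial\theta_\alpha/\partial\phi_0=|\psi_0^\alpha|^2$, and together they sweep the circle once as $\phi_0$ increases by $2\pi$. For all but finitely many $\theta$, the eigenvector with eigenphase $\theta$ is proportional to $\Delta(e^{-i\theta}z)$. Changing variable from $\phi_0$ to $\theta$ absorbs the weight $|\psi_0^\alpha|^2$ and gives

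$$C_N(r)=2\,\mathbb E\ln|\Delta_0|-2\,\mathbb E\ln|\Delta_n|.\tag{14}$$

Return to smooth positive densities, and write a cofactor as $P_0+z_1P_1$. It has no zero on the torus, so one of $|P_0|$ and $|P_1|$ exceeds the other everywhere. The larger is $|P_1|$ precisely when the cofactor winds around the origin with $z_1$. By Jensen's formula, averaging the logarithm over $z_1$ keeps only the larger part. That part is again zero-free, with the same winding numbers in the remaining variables. After iteration, only the coefficient of one monomial survives, and the winding numbers select it.

The winding numbers stay constant when $\sigma$ is deformed linearly into $dx$. At that point $K$ is the cyclic shift, with $\Delta_0=1$ and $\Delta_n=z_1\cdots z_n$. We therefore need the constant term of $\Delta_0$, which is $1$, and the coefficient of $z_1\cdots z_n$ in $\Delta_n$. Up to a sign, the latter is the minor of $K$ with rows $1,\dots,n$ and columns $0,\dots,n-1$. For $0<br<N$ we obtain

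$$C_N(r)=-2\ln\big|\det(K_{m+1,m'})_{0\le m,m'<br}\big|.\tag{15}$$

For a general $\sigma$, approximate the values $W(j/N)$ using smooth positive densities. The inequalities between $|P_0|$ and $|P_1|$ survive in non-strict form, which is all that Jensen's formula requires. Hence (15) holds for every $\sigma$.

Finally, $K_{m+1,m'}\to\int_0^1e^{2\pi i(m-m')y}f(by)\,dy$ as $N\to\infty$. This vanishes unless $b$ divides $m-m'$. The matrix in (15) thus splits into $b$ copies of $T_r(f)$, which proves (5).

We also reconsider the change of basis $\psi\to e^{i\epsilon H}\psi$, which [7] assigns to scenario II. Here $H$ is a GOE matrix with unit off-diagonal variance, and $\psi$ is any state independent of $H$, for instance a critical Anderson eigenstate. Let $N\to\infty$ at fixed $\tau=\epsilon\sqrt N>0$ and with a fixed number $M$ of equal boxes. In probability, the new box weights are

$$\mu_B'=\Phi\mu_B+\frac{1-\Phi}{M}+o(1),\qquad\Phi=\Big[\frac{J_1(2\tau)}{\tau}\Big]^2 .\tag{16}$$

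Indeed, choose two real orthonormal vectors whose complex span contains $\psi$. By orthogonal invariance and the semicircle law, the $2\times2$ block of $e^{i\epsilon H}$ on this span tends to $J_1(2\tau)/\tau$ times the identity. The rest of the new state has squared norm $1-\Phi+o(1)$ and an $O(N-2)$-invariant law. Asymptotically it is therefore shared equally between the boxes and is orthogonal to the restriction of $\psi$ to each box.

In this limit, and for $q>0$, the new moment lies within a factor $2^{|q-1|}$ of $\Phi^qP_q+(1-\Phi)^qM^{1-q}$. No new exponent appears. For a multifractal state and $q>1$, the first term dominates at large $M$. These dimensions are unchanged unless $J_1(2\tau)=0$, and the intermediate slopes seen over a finite range of scales are a crossover. For $q<1$ the second term dominates at large $M$. A weak deformation then leaves multifractality visible only *above* a $q$-dependent length. This is neither scenario I nor scenario II.

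In conclusion, the breakdown of quantum multifractality is not limited to two scenarios, even in the intermediate map. For the perturbations (4) it is described by a whole function $\Gamma(\ell)$, of which scenario I is a step and scenario II a constant. Our treatment of (4) is restricted to random phases and to $q=1$, and (7) requires $a>0$; other $q$ are left open. For experiments, a clean plateau in the local dimension need not belong to the ideal system. On the other hand, (8) turns the measured curve $\tilde D_1(\ell)$ into a measurement of how sharp the phase drop is at resolution $1/\ell$.

## Appendix A: Toeplitz determinants

*Proof of (6).* Write $f=e^{iv}$. Over a period, $v$ has total variation at most $4\pi/b$ and oscillation at most $2\pi/b$. After removing a constant phase, $|v|\le\pi/3$.

Let $\tilde W$ be the convolution of $W$ with $\ell/(\pi\cosh\ell x)$, and mark with a tilde every quantity built from $\tilde W$. The kernel has first absolute moment $O(1/\ell)$, and it multiplies $\hat\sigma_n$ by $1/\cosh(\pi^2n/\ell)$. Hence

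$$\|f-\tilde f\|_{L^1}=O(1/\ell),\qquad\|\tilde v'\|_{L^2}^2=O(\ell),\qquad\tilde A\equiv\frac1b\sum_{n\ge1}\frac{|\hat\sigma_n|^2}{n\cosh^2(\pi^2n/\ell)}=A(\ell)+O(1).\tag{A1}$$

Every convex combination of $f$ and $\tilde f$ has real part at least $1/2$. Its finite and half-infinite Toeplitz matrices therefore have inverses of norm at most $2$. The trace norm of $T_r(f-\tilde f)$ is at most $r\|f-\tilde f\|_{L^1}$. Interpolating linearly between the two symbols gives

$$\ln|\det T_r(f)|=\ln|\det T_r(\tilde f)|+O(r/\ell).\tag{A2}$$

Let $F$ be the unitary convolution operator on $\mathbb Z$ with symbol $\tilde f$. Label by $1,2,3$ the intervals $(-\infty,0)$, $[0,r)$ and $[r,\infty)$. Unitarity gives

$$|\det T_r(\tilde f)|^2=\det(1-XX^\dagger),\qquad X=\begin{pmatrix}F_{12}\\F_{32}\end{pmatrix},\qquad\|X\|^2\le\tfrac34 .$$

The squared Hilbert–Schmidt norms of $F_{13}$ and $F_{31}$ are at most $\sum_{|n|>r}|n||\tilde f_n|^2=O(\ell/r)$, where $\tilde f_n$ are the Fourier coefficients. The same order holds for the off-diagonal block of $XX^\dagger$, because $F_{12}F_{32}^\dagger=-F_{11}F_{31}^\dagger-F_{13}F_{33}^\dagger$.

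Dropping the off-diagonal blocks changes $\ln\det(1-XX^\dagger)$ by $O(\ell/r)$, since the first-order term vanishes. Adding $F_{13}F_{13}^\dagger$ and $F_{31}F_{31}^\dagger$ to the diagonal blocks of $XX^\dagger$ changes it by another $O(\ell/r)$. Along both interpolations the inverses have norm at most $4$. The result is $\ln\det(F_{11}F_{11}^\dagger)+\ln\det(F_{33}F_{33}^\dagger)$, which does not depend on $r$.

This constant is fixed by the strong Szegő theorem [17]: for smooth periodic $h$ with Fourier coefficients $h_n$, one has $e^{-rh_0}\det T_r(e^h)\to\exp\sum_{n\ge1}nh_nh_{-n}$. With $h=i\tilde v$ we find

$$-2b\ln|\det T_r(\tilde f)|=2\tilde A+O(\ell/r).\tag{A3}$$

Taking $\ell=r$ in (A1)–(A3) proves (6).

*Proof of (10).* In this case $\hat\sigma_n=b\sinh(\beta n/2\xi)/\sinh(n/2\xi)$ for $n\neq0$. Set

$$Q=e^{-1/\xi},\qquad\vartheta(\zeta)=\prod_{j\ge0}(1-\zeta Q^j)(1-Q^{j+1}/\zeta),\qquad\zeta=Q^{(1-\beta)/2}e^{-2\pi ix}.$$

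Comparing the Fourier series of the logarithms shows that $f=\vartheta(\zeta Q^\beta)/\vartheta(\zeta)$, up to a constant phase. For $Q<|\zeta|<1$, Kronecker's case of the ${}_1\psi_1$ summation [18] reads

$$\frac{\vartheta(\zeta Q^\beta)}{\vartheta(\zeta)}=\Big(\prod_{n\ge1}c_n\Big)\sum_{n\in\mathbb Z}\frac{(1-Q^\beta)\,\zeta^n}{1-Q^{n+\beta}},\qquad c_n=\frac{(1-Q^{n+\beta})(1-Q^{n-\beta})}{(1-Q^n)^2}.$$

Up to diagonal factors, $T_r(f)$ is therefore a Cauchy matrix. Its determinant has modulus

$$\Big(\prod_nc_n\Big)^r\prod_{n<r}c_n^{\,n-r}=\prod_nc_n^{\min(n,r)}.$$

Since $c_n$ equals the bracket in (10), the formula follows.

## Appendix B: Box counting

We prove (7). The limit $N\to\infty$ is taken at fixed $\ell$, so one incomplete box does not matter. Fix a box $B$, and let an overline denote the mean over its sites. With $\pi_m=|\psi_m^\alpha|^2$, translation invariance gives the first of the following expressions, and the second is a definition:

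$$I=\mathbb E\sum_\alpha\overline{\pi_m\ln(\pi_m/\bar\pi)},\qquad I^*=\mathbb E\sum_\alpha\overline{\bar\pi\ln(\bar\pi/\pi_m)} .$$

Transposition combined with reflection preserves the law of the intensities, so $C_N(-r)=C_N(r)$. By (6),

$$I+I^*=\frac1{\ell^2}\sum_{k,l=1}^\ell C_N(k-l)\to2A(\ell)+O(1).\tag{B1}$$

It is therefore enough to bound both $I$ and $I^*$ from below by $A(\ell)$, up to the error in (7).

*Local density of states.* Put $\eta=(\ln\ell)^2/\ell$, $t=1-\eta$ and $G=(1-tU)^{-1}$. Define

$$\rho_m=2\,\mathrm{Re}\,G_{mm}-1=\sum_\alpha\frac{1-t^2}{|1-te^{i\theta_\alpha}|^2}\,\pi_m\in[\eta/2,\,2/\eta].$$

By Cramer's rule, $G_{mm}=1/(1-\Theta_m)$ with $\Theta_m$ proportional to $z_m$, and $\det(1-tU)/(1-\Theta_m)$ is independent of $z_m$. Thus $\rho_m=(1-|\Theta_m|^2)/|1-\Theta_m|^2$ is a Poisson kernel in $z_m$. Averaging over $z_m$ gives $\mathbb E\rho_m=1$ and

$$\mathcal H\equiv\mathbb E\,\rho_m\ln\rho_m=-\mathbb E\ln\rho_m ,\tag{B2}$$

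both sides being $-\mathbb E\ln(1-|\Theta_m|^2)$. This is an instance of the known reciprocity of the local density of states [19].

Next we bound the fluctuations of $\bar\rho=1+2\,\mathrm{Re}\,Y/\ell$, where $Y=\sum_{m\in B}(G_{mm}-1)$. Multiply all $z_m$ in $B$ by a common factor $\zeta$, and let a prime denote $\partial_\zeta$ at $\zeta=1$. Then $Y=-[\ln\det(1-tU)]'$. For each $m\in B$, this equals $\Theta_m'/(1-\Theta_m)$ plus a term independent of $z_m$. Averaging $Y(G_{mm}-1)^*$ over $z_m$ and summing over $m$ yields

$$\mathbb E|Y|^2=\sum_{m\in B}\mathbb E\,\frac{\Theta_m'\Theta_m^*}{1-|\Theta_m|^2}\le\frac{\ell}{1-t^2}.$$

The inequality is the Schwarz–Pick lemma, since $|\Theta_m|<1$ for $|\zeta|<1/t$. Hence $\mathbb E(\bar\rho-1)^2\le4/(\ln\ell)^2$.

A common rotation of all $z_m$ shifts the eigenphases and leaves the eigenvectors unchanged. We may therefore insert the weight $(1-t^2)/|1-te^{i\theta_\alpha}|^2$ into $I$ and $I^*$. The log-sum inequality then gives

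$$I\ge\mathcal H-\mathbb E\,\bar\rho\ln\bar\rho,\qquad I^*\ge\mathcal H+\mathbb E\,\bar\rho\ln\bar\rho-\mathbb E\,(\bar\rho-1)\,\overline{\ln\rho_m}.$$

We have $0\le\mathbb E\bar\rho\ln\bar\rho\le\mathbb E(\bar\rho-1)^2$ and $|\ln\rho_m|=O(\ln\ell)$. Consequently

$$I,\ I^*\ge\mathcal H-O(1).\tag{B3}$$

*Smoothing.* Let $\tilde U=Z\tilde K$ be built from the function $\tilde W$ of Appendix A, with the same phases. Since $\mathbb EU^j=0$ for $j\ne0$, we have $\mathbb E\,G^\dagger G=\mathbb E\,\tilde G\tilde G^\dagger=(1-t^2)^{-1}$.

In the identity $G-\tilde G=tGUK^\dagger(K-\tilde K)\tilde G$, split $K-\tilde K$ into two factors, each with squared Hilbert–Schmidt norm $\|K-\tilde K\|_1$. The Cauchy–Schwarz inequality bounds the mean trace norm of $G-\tilde G$ by $\|K-\tilde K\|_1/(1-t^2)$. Moreover $\|K-\tilde K\|_1/N\to\|f-\tilde f\|_{L^1}$. By translation invariance and (A1),

$$\mathbb E|\rho_m-\tilde\rho_m|=O\big(1/(\ell\eta)\big)=O\big((\ln\ell)^{-2}\big).$$

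On $[\eta/2,2/\eta]$ the function $\rho\ln\rho$ has Lipschitz constant $O(\ln\ell)$. Therefore

$$\mathcal H=\tilde{\mathcal H}+O(1).\tag{B4}$$

*Removing the broadening.* Let $\mathsf U=Z\mathsf K$ act on the infinite chain, with $\mathsf K_{mm'}=\int_0^1e^{2\pi i(m-m')y}\tilde g(y)\,dy$. Define

$$\varrho_m(t)=1+2\,\mathrm{Re}\sum_{j\ge1}t^j(\mathsf U^j)_{mm},\qquad\mathcal H_\infty(t)=-\mathbb E\ln\varrho_0(t).$$

The series for the ring converges to this one term by term, so $\tilde{\mathcal H}\to\mathcal H_\infty(1-\eta)$.

We use an imaginary gauge transformation, as in the Combes–Thomas method [20]. The smoothing kernel has positive real part for $|\mathrm{Im}\,x|\le1/\ell$, so $\mathrm{Re}\,\tilde W'\ge a$ in this strip. With $s=1/(b\ell)$ and $\delta=2\pi as$, it follows that $|\tilde g(y-is)|\le e^{-\delta}$. Shifting the contour shows that the matrix $e^{-2\pi s(m-m')}\mathsf K_{mm'}$ has norm at most $e^{-\delta}$.

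The gauge factors cancel in $(\mathsf U^j)_{mm}$. Hence, for every choice of phases, $\varrho_m(t)$ extends to a positive harmonic function in the disc $|t|<e^\delta$. Harnack's inequality gives

$$|\mathcal H_\infty(1)-\mathcal H_\infty(1-\eta)|\le\ln(2+2\eta/\delta)=O\Big(\ln\frac{\ln\ell}{a}\Big).\tag{B5}$$

*Value at $t=1$.* On $|t|=1$, the function $\varrho_m$ is bounded above and away from zero. It is also a uniform limit of continuous functions of $t$ and of finitely many phases near $m$. Relation (B2) extends to it by continuity.

Repeat the phases of the ring periodically along the chain. The Bloch fibres of $\mathsf U$ are the matrices $\tilde U(\kappa)$ introduced after (13). Each eigenphase $\theta$ occurs for exactly one $\kappa$, so

$$\varrho_m(e^{-i\theta})=2\pi|\psi_m|^2\,|d\kappa/d\theta| .$$

Every eigenvector of $\tilde U$ thus has intensities proportional to $\varrho_m(e^{-i\theta})$. By the approximation just noted, spatial averages obey the law of large numbers uniformly in $\theta$. As $N\to\infty$, Eq. (2) becomes

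$$\tilde C(r)=\mathbb E\,\varrho_0\ln(\varrho_0/\varrho_{br}),$$

evaluated at $t=1$. When $r\to\infty$ the two sites become independent, and (B2) gives $\tilde C(r)\to2\mathcal H_\infty(1)$. Comparison with (5) and (A3) yields

$$\mathcal H_\infty(1)=\tilde A=A(\ell)+O(1).\tag{B6}$$

Equations (B3)–(B6) show that $I$ and $I^*$ are both at least $A(\ell)-O(\ln(a^{-1}\ln\ell))$. Together with (B1), this proves (7).
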